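# Abelian Higgs hair for extreme black holes: exact thresholds for flux expulsion and for ending strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Nielsen-Olesen vortex is expelled from a small extreme Reissner-Nordström black hole but pierces a large one. The dividing radius has been known only numerically and through loose bounds. We prove that vortices exist outside extreme holes of every size, and we find this radius exactly when the Bogomolnyi parameter $\beta$ is large enough. For unit winding it equals two Higgs lengths if and only if $\beta\ge5/2$. For $\beta<5/2$ the transition is discontinuous, contrary to earlier reports. We also find the exact threshold for a string that ends on the horizon.

---

A black hole has hair when its exterior carries a stationary field that is not determined by its mass, spin and electromagnetic charges. The uniqueness theorems [1] exclude this for the simplest matter, but they leave room for topological defects. Achúcarro, Gregory and Kuijken [2] gave evidence that an Abelian Higgs vortex can thread a Schwarzschild hole or end on it.

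The extreme charged hole is more delicate. Chamblin, Ashbourn-Chamblin, Emparan and Sornborger [3] argued that it expels every vortex, so that a string could not snap by forming extreme holes. Bonjour, Emparan and Gregory [4,5] noticed that the equations on the horizon decouple from the exterior, and showed that only small holes expel the vortex. Let $E$ be the horizon radius in Higgs lengths and $N$ the winding number. For $N=\beta=1$ they derived expulsion for $E<0.7$ and penetration for $E>2.92$, and located the transition numerically near $E=1.9$. Later work [6,7] used the same bounds and described the transition as second order.

In this paper we treat the full exterior problem analytically, with no assumption on the shape of the field profiles. We find three things.

(i) If $\beta\ge N(4N+1)/2$, a vortex threading the hole is expelled if and only if $E^2\le2N(N+1)$.

(ii) For $N=1$ the condition $\beta\ge5/2$ cannot be weakened. Below it the critical radius $E_c$ is less than $2$, and the Higgs field on the horizon jumps at $E_c$. For $N=\beta=1$ we obtain $1.825<E_c<1.914$. At $\beta=1$ the jump occurs for every $N$.

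(iii) A string can end on an extreme hole of any size. If $\beta\ge\min(N/4,1)$, its Higgs field vanishes on the horizon if and only if $E^2\le N$.

As in [3,5], the vortex is a test field, and its gauge field is distinct from the one that charges the hole. In units of the Higgs mass the background is

$$ds^2=V\,dt^2-\frac{dr^2}{V}-r^2d\Omega^2,\qquad V=y^2,\quad y=\frac{\rho}{r},\quad \rho=r-E,$$

and $\beta=m_{\rm Higgs}^2/m_{\rm vector}^2$. Put $\Phi=\eta Xe^{iN\varphi}$, $A=N(P-1)d\varphi$ and $R=r\sin\theta$, with $N\geq1$. The equations for $X(r,\theta)$ and $P(r,\theta)$ are

$$\mathcal DX=\frac{N^2P^2}{R^2}X-\frac12X(1-X^2),\qquad \mathcal LP=\frac{X^2P}{\beta},\tag{1}$$

where, with $\Delta_\theta$ the Laplacian of the unit sphere,

$$r^2\mathcal D=\partial_r\rho^2\partial_r+\Delta_\theta,\qquad \mathcal L=\partial_rV\partial_r+\frac{\sin\theta}{r^2}\,\partial_\theta\frac1{\sin\theta}\partial_\theta .$$

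A *threading* string has $X=0$ and $P=1$ on both halves of the axis. An *ending* string has these values at $\theta=0$, and $P=0$ at $\theta=\pi$. Near $\theta=\pi$ it is described in the gauge $\Phi=\eta X$, $A=NP\,d\varphi$.

In each case (1) has the solution $U_0=(X,P)=(0,P_0)$. Let $\Lambda$ be the lowest eigenvalue of $-\Delta_\theta+N^2P_0^2/\sin^2\theta$. Then:

| | $P_0$ | $\Lambda$ | eigenfunction |
|---|---|---|---|
| threading | $1$ | $N(N+1)$ | $\sin^N\theta$ |
| ending | $\cos^2(\theta/2)$ | $N/2$ | $\sin^N(\theta/2)$ |

By a *vortex* we mean a solution with $(\Phi,A)$ smooth for $r>E$, with $X$ and $P$ bounded, and with $X>0$ off the string. No value is prescribed on the horizon. A vortex is *expelled* if $(X,P)\to(0,P_0)$ as $r\to E$ for every $0<\theta<\pi$. It *pierces* if instead $\liminf X>0$ and $\limsup P<P_0$ for every such $\theta$.

Set $x=\cos\theta$, $w=1-x^2$ and $\mu=E^2/2$. The decoupled horizon equations of [4,5] are

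$$-(wX')'+\frac{N^2P^2}{w}X=\mu X(1-X^2),\qquad P''=\frac{2\mu}{\beta}\frac{X^2P}{w}.\tag{2}$$

A *horizon solution* is a solution of (2) with $X\ge0$ that is smooth on the sphere. We will see that there is a greatest one, $U_h=(X_h,P_h)$. Its amplitude $M(E)=\max X_h$ is the order parameter.

**Theorem 1.** *For either kind of string and all $N,\beta,E$, a vortex exists. Every vortex has $X\to1$ and $P\to0$ far from the string. There is a radius $E_c(N,\beta)$, nondecreasing in $\beta$, with $\min(N,4\beta)\le E_c^2\le2\Lambda$, such that:*

*(a) for $E<E_c$ every vortex is expelled;*

*(b) for $E>E_c$ some vortex pierces;*

*(c) for $E^2>2\Lambda$ every vortex pierces.*

*If $E_c^2<2\Lambda$, the transition is discontinuous: $M(E)=0$ for $E<E_c$, but $M(E_c)>0$.*

**Theorem 2.** *For a threading string the following hold.*

*(a) If $\beta\ge N(4N+1)/2$, then $E_c^2=2N(N+1)$. Every vortex is expelled at $E=E_c$, and $M(E)\to0$ as $E\downarrow E_c$.*

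*(b) If $\sqrt\beta<1+(\sqrt{5/2}-1)N$, then $E_c^2<2N(N+1)$.*

*(c) If $N=1$ and $1\le\beta<5/2$, then*

$$4-\tfrac23\big(2-\sqrt{2\beta-1}\big)^2\le E_c^2\le4-\big(\sqrt{5/2}-\sqrt\beta\big)^2 .$$

*(d) For fixed $N$, $E_c^2\ln(1/\beta)\to4$ as $\beta\to0$.*

For $N=1$ the conditions in (a) and (b) are complementary, so $\beta=5/2$, $E=2$ is a tricritical point. For large $N$ both conditions scale as $N^2$.

We begin by showing that the horizon controls the exterior. Let $k=\max(\sqrt{2/\beta},\,2/E,\,1)$. The region $kR<1$ consists of two disjoint tubes around the two halves of the axis. In a tube containing a string put

$$\bar X=\min(1,2\sqrt{kR}),\qquad \bar P=1-kR .$$

Elsewhere put $\bar X=1$ and $\bar P=0$. Write $\bar U=(\bar X,\bar P)$.

**Lemma 1.** *Every vortex obeys $0\le X\le\bar X$ and $\bar P\le P\le P_0$. Every horizon solution obeys these bounds with $r=E$.*

*Proof.* Let $W=\ln(r^2/E\rho)$ and $\tilde W=W+\sin\theta$. Then $W\ge\ln4$, and $W\to\infty$ both at the horizon and at infinity. Differentiation gives

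$$r^2\mathcal DW=4y-2y^2-1\le1,\qquad r^2\mathcal L\tilde W=6y-6y^2-1-\frac1{\sin\theta}<0,$$

$$\mathcal L(1-kR)=\frac kR\big[1-2y(1-y)\sin^2\theta\big]\ge\frac k{2R},\tag{3}$$

$$\mathcal D\sqrt R=\frac{\sqrt R}{R^2}\Big[\frac12-(1-y)\sin^2\theta-\frac{\cos^2\theta+y^2\sin^2\theta}4\Big]\le\frac{\sqrt R}{2R^2}.\tag{4}$$

In each of the following steps we take $\epsilon>0$ and then let $\epsilon\to0$.

At a positive maximum of $X-\epsilon W$ we have $\frac12X(X^2-1)\le\epsilon/E^2$. Hence $X\le1$. By (1) and $\mathcal LP_0=0$, neither $-P-\epsilon\tilde W$ nor $P-P_0-\epsilon\tilde W$ has a positive maximum. Hence $0\le P\le P_0$.

In a string tube, (3) gives $\mathcal L\bar P\ge k^2/2\ge1/\beta\ge\mathcal LP$. So $P-\bar P+\epsilon\tilde W$ has no interior minimum. It is nonnegative on the boundary of the tube, and therefore $P\ge\bar P$.

In the part of the tube where $4kR<1$ we now have $P\ge3/4$, $R<1/4$ and $\sin\theta<1/8$. There $\mathcal DX\ge X/2R^2$ and $\mathcal DW\le W/2R^2$. By (4), $X-2\sqrt{kR}-\epsilon W$ has no positive maximum, so $X\le\bar X$.

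On the horizon the same steps apply without $W$. ∎

Write $(X_1,P_1)\preceq(X_2,P_2)$ if $X_1\le X_2$ and $P_1\ge P_2$. Call a locally Lipschitz pair a *subsolution* if the first equation in (1) holds weakly with $\ge$ and the second with $\le$. A *supersolution* obeys the opposite inequalities. By (3) and (4), $\bar U$ is a supersolution of (1), and its value $\bar U_E$ at $r=E$ is a supersolution of (2).

For $X,P\ge0$ the system is cooperative with respect to this order, a fact also used for flat vortices [8]. The method of monotone iteration [9] then gives the following.

*Comparison principle.* On $0<\theta<\pi$ there is a greatest solution between $U_0$ and $\bar U$. It lies above every subsolution between them.

To obtain it, iterate from $\bar U$ on a smooth bounded subdomain, with boundary values $\bar U$. The iterates decrease and remain above each subsolution. The resulting solutions decrease as the subdomain grows, and interior estimates give the limit. The same construction applies to (2) with $\bar U_E$.

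Any solution between $U_0$ and $\bar U$ is smooth on the axis. Indeed $A$ and the current $X^2P/R$ are bounded there. Since a line has zero capacity, the Maxwell equation, which is elliptic in our gauge, extends across the axis, and $A$ is $C^1$. Symmetry gives $|A|=O(R)$. The equation for $\Phi$ then has bounded coefficients and extends in the same way, and elliptic regularity gives smoothness. The poles of the horizon are treated identically. In particular $U_h$ exists and lies above every horizon solution.

**Lemma 2.** *As $r\to E$, every vortex has $\limsup X\le X_h$ and $\liminf P\ge P_h$. The greatest solution of (1) is a vortex, and it tends to $U_h$.*

*Proof.* With $\tau=\ln\rho$, the radial parts of $r^2\mathcal D$ and $r^2\mathcal L$ are $\partial_\tau^2+\partial_\tau$ and $\partial_\tau^2+(1-2y)\partial_\tau$. Translate a vortex by any sequence $\tau_n\to-\infty$. By interior estimates a subsequence converges to a solution, on $\mathbb R\times(0,\pi)$, of the system with $r=E$ and $y=0$. We call this a throat limit. It lies between $U_0$ and $\bar U_E$.

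The comparison principle applies to the throat system too. That system is invariant under translations of $\tau$, so its greatest solution is independent of $\tau$ and equals $U_h$. Every throat limit is therefore $\preceq U_h$, which proves the first claim.

Let $\Delta_0$ be the flat Laplacian in the spherical coordinates $(\rho,\theta,\varphi)$. The Higgs equation reads

$$-\Delta_0X=\Big[\frac{r^2}{2\rho^2}(1-X^2)-\frac{N^2P^2}{\rho^2\sin^2\theta}\Big]X.\tag{5}$$

On a thick solid torus far from the axis, the lowest Dirichlet eigenvalue of $-\Delta_0+N^2/\rho^2\sin^2\theta$ is less than $1/2$. Let $\phi$ be the positive eigenfunction, extended by zero. Then $(\epsilon\phi,P_0)$ is a subsolution for small $\epsilon$. Thus the greatest solution has $X\not\equiv0$, and the strong maximum principle gives $X>0$ off the string.

Finally, $U_h(\theta)$ is a subsolution of (1), because $r\ge E$, and it lies below $\bar U$. The greatest solution therefore lies above $U_h$. By the first claim it tends to $U_h$. ∎

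We can now prove most of Theorem 1. Consider a point at flat distance $d$ from the string, and the ball of radius $d/2$ around it. On this ball $P/(\rho\sin\theta)\le2/d$. Let $\phi$ be the lowest Dirichlet eigenfunction of the ball, equal to $1$ at the centre. At the minimum of $X/\phi$ we have $-\Delta_0X\le4\pi^2X/d^2$, so (5) gives

$$1-X^2\le8(N^2+\pi^2)/d^2.$$

The value of $X$ at the centre is no smaller. Hence $X\to1$ as $d\to\infty$. As $R\to\infty$, any limit of translates of $P$ is a bounded solution of $\Delta P=P/\beta$ in the plane, and so vanishes. If $d\to\infty$ with $R$ bounded, the string is an ending one and $P\le P_0\to0$.

Define $E_c=\inf\{E:X_h\not\equiv0\}$. A horizon solution remains a subsolution, below $\bar U_E$, when $E$ is increased or $\beta$ is decreased. So $U_h$ increases with $E$, and $E_c$ is nondecreasing in $\beta$. A nontrivial $U_h$ has $X_h>0$ and $P_h<P_0$ away from the poles. Parts (a) and (b) now follow from Lemma 2.

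For (c), suppose $\mu>\Lambda$. Let $Y$, with $\max Y=1$, be the lowest Dirichlet eigenfunction of $-\Delta_\theta+N^2P_0^2/\sin^2\theta$ on $\delta<\theta<\pi-\delta$. Points have zero capacity, so its eigenvalue $\Lambda_\delta$ is less than $\mu$ for small $\delta$. For any vortex, $g=X/Y$ satisfies

$$\Big(\partial_r\rho^2\partial_r+\Delta_\theta+\frac{2\,\partial_\theta Y}{Y}\partial_\theta\Big)g\le\big[\Lambda_\delta-\mu(1-X^2)\big]g.$$

The operator on the left annihilates $1/\rho$. On $E<r\le E+1$ the function $g+\epsilon/\rho$ attains its minimum either at $r=E+1$ or at an interior point. At an interior minimum the left side is nonnegative, so $g^2\ge X^2\ge1-\Lambda_\delta/\mu$ there. Letting $\epsilon\to0$ gives $X\ge mY$ for some constant $m>0$.

By the strong maximum principle, every throat limit then has $X>0$ and $P<P_0$. So the vortex pierces. Lemma 2 now shows that $E_c^2\le2\Lambda$.

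It remains to decide when (2) has a nontrivial solution with $\mu\le\Lambda$. Linear theory cannot settle this, because a finite condensate screens the gauge field and may sustain itself. The next lemma bounds this screening. Set $b=2\beta/\mu$, and for $0\le v\le1$ define

$$F(v)=\begin{cases}N(1-v)+N^2\dfrac{1-v}{1+3v}+2\beta v&\text{(threading)},\\[2ex] \dfrac N2(1-v)+2\beta v&\text{(ending)}.\end{cases}$$

Note that $F(0)=\Lambda$.

**Lemma 3.** *If a horizon solution has $X\not\equiv0$ and $X^2\le b$, then*

$$\int_{-1}^1X^2\big[F(X^2/b)-\mu\big]\,dx<0.\tag{6}$$

*Proof.* Put $s=X^2$, $v=s/b$ and $p=P_0-P$. Multiply the two equations (2) by $X$ and $p$ respectively, and integrate:

$$\int\Big(wX'^2+\frac{N^2sP^2}{w}\Big)=\int s(\mu-2\beta v),\qquad \frac b4\int p'^2=\int\frac{sPp}{w}.\tag{7}$$

Since $p$ vanishes at both poles, we may write $p=wq$. Then

$$\int p'^2=\int(w^2q'^2+2wq^2)\ge2\int\frac{p^2}{w}.$$

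The second identity in (7) thus gives $\int(bp^2-2sPp)/w\le0$. Add this to $\int sP^2/w$ and minimize pointwise over $p$:

$$\int\frac{sP^2}w\ge\int\frac{sP_0^2-4sP_0\,p+(b+3s)p^2}{w}\ge\int\frac{sP_0^2h^2}{w},\qquad h=\sqrt{\frac{1-v}{1+3v}}.\tag{8}$$

We have $h>1-2v$ for $0<v\le1$. This is clear for $v>1/2$, and otherwise it follows from

$$(1-v)-(1+3v)(1-2v)^2=4v^2(2-3v).$$

Consequently $G(s)=\int_0^sh(\sigma/b)\,d\sigma$ satisfies $G(s)>s(1-v)$ whenever $s>0$.

We now complete a square, in the manner of Bogomolnyi [10]. For any function $c(x)$,

$$wX'^2+\frac{N^2c^2sh^2}{w}\ge-2Nc\,hXX'=-Nc\,\frac{dG}{dx}.$$

For the threading string take $c=x$, so that $P_0^2=c^2+w$. For the ending string take $c=P_0=(1+x)/2$. In both cases $cG$ vanishes at the poles. Integrating by parts and using (8), we find that the left side of the first identity in (7) is at least

$$\int(NG+N^2sh^2)\quad\text{(threading)},\qquad \frac N2\int G\quad\text{(ending)}.$$

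Inserting $G>s(1-v)$ gives (6). ∎

If $\mu\le\min(N/2,2\beta)$, then $b\ge1\ge X^2$ and $F\ge\min(N/2,2\beta)\ge\mu$. Lemma 3 then excludes a nontrivial solution. This proves $E_c^2\ge\min(N,4\beta)$.

As $E\downarrow E_c$, the solutions $U_h$ decrease to a horizon solution at $E_c$. The convergence is uniform, by Lemma 1 near a string and by elliptic estimates elsewhere. Suppose $E_c^2<2\Lambda$, and choose $\mu_1$ with $E_c^2/2<\mu_1<\Lambda$. There is a $v_0\in(0,1]$ such that $F>\mu_1$ on $[0,v_0]$. For $E_c^2/2<\mu<\mu_1$, Lemma 3 forces $M^2>bv_0>2\beta v_0/\Lambda$. The limit is therefore nontrivial, and $M(E_c)>0$. This completes the proof of Theorem 1.

We turn to Theorem 2. For the threading string, the inequality $(1-v)/(1+3v)\ge1-4v$ gives

$$F(v)\ge N(N+1)+(2\beta-4N^2-N)\,v.\tag{9}$$

Suppose $2\beta\ge4N^2+N$ and $\mu\le N(N+1)$. Then $b>1$ and $F\ge\mu$, so $U_h=U_0$ by Lemma 3. Together with Lemma 2 and Theorem 1(c), this locates the threshold and gives expulsion at $E_c$. The limit of $U_h$ as $E\downarrow E_c$ is a horizon solution at $E_c$, so it is trivial. This proves (a).

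For $N=1$, $\beta\ge1$ and $\mu\le2$ we again have $b\ge1$. Put $\xi=1+3v$. The inequality of arithmetic and geometric means gives

$$F=\frac23+\frac4{3\xi}+\frac{2\beta-1}3(\xi-1)\ge2-\frac13\big(2-\sqrt{2\beta-1}\big)^2.$$

This proves the lower bound in (c).

Upper bounds on $E_c$ come from the horizon energy relative to $U_0$,

$$H=\int_{-1}^1\Big[wX'^2+\frac{N^2X^2P^2}w-\mu X^2+\frac\mu2X^4+\frac{N^2\beta}{2\mu}\,p'^2\Big]dx,$$

where $p=P_0-P$ vanishes at $x=\pm1$. Truncating to $0\le X\le1$ and $0\le P\le P_0$ does not increase $H$, so the direct method gives a minimizer. It solves (2), and finite energy makes $X$ vanish where a string meets the sphere. It therefore obeys the bounds of Lemma 1 and is smooth. Hence **any trial pair with $H<0$ implies $X_h\not\equiv0$.**

Take $X^2=uw$ and $P=1-qw$, with constants $u,q>0$. Then

$$H=u\Big[\frac23+N^2\Big(2-\frac83q+\frac{16}{15}q^2\Big)-\frac43\mu\Big]+\frac8{15}\mu u^2+\frac{4N^2\beta}{3\mu}q^2.$$

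This is negative for some $u$ exactly when

$$\mu>\frac12+N^2\Big(\frac32-2q+\frac45q^2\Big)+2Nq\sqrt{2\beta/5}.$$

For $\beta<5N^2/2$, the choice $q=\frac54\big(1-\sqrt{2\beta/5}/N\big)$ yields

$$E_c^2\le1+3N^2-\big(N\sqrt{5/2}-\sqrt\beta\big)^2.\tag{10}$$

The right side is less than $2N(N+1)$ when $N\sqrt{5/2}-\sqrt\beta>N-1$. This proves (b). Setting $N=1$ in (10) completes (c).

For (d), put $x=\tanh\zeta$. By (7), a nontrivial horizon solution obeys

$$\int(X_\zeta^2+N^2P^2X^2)\,d\zeta<\mu\int X^2\,\mathrm{sech}^2\zeta\,d\zeta.\tag{11}$$

Lemma 1 gives $P\ge1/2$ for $|\zeta|\ge L=\ln(4kE)$. Let $Q_1$ and $Q_2$ be the contributions to the left side of (11) from $\zeta>L$ and from $0<\zeta<L$. For $\zeta\ge L$ we have

$$X^2\le2\int_L^\infty|XX_\zeta|\,d\zeta\le2Q_1.$$

The Cauchy-Schwarz inequality then gives, for all $\zeta\ge0$,

$$X^2\le\big(\sqrt{2Q_1}+\sqrt{LQ_2}\big)^2\le(L+2)(Q_1+Q_2).$$

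The same holds for $\zeta\le0$. Since $\int_0^\infty\mathrm{sech}^2\zeta\,d\zeta=1$, (11) implies $\mu>1/(L+2)$. For bounded $E$ we have $L\le\frac12\ln(1/\beta)+O(1)$. Thus $\liminf E_c^2\ln(1/\beta)\ge4$.

For the converse, fix $0<\epsilon<1$ and now set $L=\frac{1-\epsilon}2\ln(1/\beta)$ and $\mu=(1+\epsilon)/L$. On $|\zeta|\le L$ take $X=a(1-|\zeta|/L)$ and $P=0$. On the two caps take $X=0$ and $P$ linear in $x$. Then

$$H\le\frac{2a^2}L-\mu a^2\Big(2-\frac{4\ln2}L\Big)+\mu a^4+\frac{N^2\beta}{2\mu}\big(e^{2L}+1\big).$$

With $a^2=\epsilon/2$ this gives $LH\le-\epsilon^2/2+o(1)$ as $\beta\to0$. So $H<0$ for small $\beta$. Letting $\epsilon\to0$ proves (d), and with it Theorem 2.

At the commonly studied point $N=\beta=1$, Theorem 2 reads

$$10/3\le E_c^2\le\tfrac12+\sqrt{10},$$

so that $1.825<E_c<1.914$. This agrees with the numerical work of [5], where piercing solutions are displayed down to $E=1.8865$. The transition there is not continuous. By (6) and (9), every nontrivial horizon solution with $E\le1.914$ has $\max X>0.24$. For unit winding, the second order transition described in [6,7] occurs only when $\beta\ge5/2$.

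Several questions remain open. When $E_c^2<2\Lambda$, we have not decided whether an expelled vortex coexists with the piercing one for $E_c^2\le E^2\le2\Lambda$. For $N\ge2$ there is a gap between the conditions on $\beta$ in Theorem 2(a) and (b). All our results concern axisymmetric test fields, and we have not addressed back reaction or dynamical stability.

Consider finally a string that ends on the hole. Its total flux $2\pi N$ must cross the horizon, so only the Higgs field can be expelled. Ref. [5] argued for this behaviour in small holes. On the horizon the problem is the Ginzburg-Landau system of degree $N$ on a sphere. Nagy [11], extending the bound of Bradlow [12], proved that this system has only solutions with $\Phi=0$ when, in our units, $E^2\le N\min(1,\beta)$. Lemma 3 improves on this for $N\le3$ and $\beta<1$, and is sharp for $N=1$.

**Theorem 3.** *If $\beta\ge\min(N/4,1)$, an ending vortex is expelled for $E^2\le N$ and pierces for $E^2>N$. For $N=1$, the critical radius equals $1$ if and only if $\beta\ge1/4$. For $N=1$ and $\beta<1/4$ the transition is discontinuous.*

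*Proof.* Let $E^2\le N$. If $\beta\ge N/4$, then $\mu\le\min(N/2,2\beta)$, and we showed above that $U_h=U_0$. If $\beta\ge1$, the same conclusion is Nagy's theorem. The first claim now follows from Lemma 2 and Theorem 1(c).

For $N=1$ and $\mu=1/2$, put $z=\sin^2(\theta/2)$. Take $X^2=qz/2$ and $p=qz(1-z)$, with $q>0$ constant. Then

$$H=\frac{q^2}6\Big(\beta-\frac14+\frac q8\Big).$$

If $\beta<1/4$, this is negative for small $q$, and $H$ stays negative when $\mu$ is lowered slightly. Hence $E_c<1$, and Theorem 1 gives the jump. ∎

The selection rule proposed in [3] rested on the absence of a solution in which the string ends on an extreme horizon. Theorem 1 supplies such a solution for all $N$, $\beta$ and $E$, confirming the conclusion of [5]. Below the critical radius the string ends on a horizon in the unbroken phase, with its flux spread uniformly as for a monopole. The test field equations therefore place no restriction on the size of the extreme holes at which a snapping string [13] may end.
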